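\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{{\large \textbf{Amenable actions of groups of positive deficiency}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Aut}{\mathrm{Aut}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]

\begin{document}
\maketitle

\begin{abstract}
We show that a group defined by finitely many generators and fewer relators has a faithful, transitive, amenable action. The bound on the number of relators is optimal. The result applies to all infinite one-relator groups, and to all amalgams $\F_m\ast_C\F_n$ with $C$ of rank less than $m+n$. On the other hand, we construct an amalgam of two free groups over a finitely generated subgroup all of whose amenable actions have a fixed point. We also show that having a faithful, transitive, amenable action does not always pass to subgroups of index two.
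\end{abstract}

\section{Introduction}

A $G$-set $X$ is \emph{amenable} if it carries a $G$-invariant mean, that is, a $G$-invariant finitely additive probability measure defined on all subsets of $X$. Following Glasner and Monod \cite{GM}, let $\A$ be the class of countably infinite groups having an action which is faithful, transitive and amenable. Infinite amenable groups lie in $\A$, and Kazhdan groups do not. The first non-amenable examples were the free groups $\F_n$, by a theorem of van Douwen \cite{vD}. The free products in $\A$ are determined in \cite{GM} in terms of the \emph{fixed point property}, which requires every amenable action to have a fixed point.

Moon \cite{Mo1} proved that $\A$ contains the doubles of $\F_2$ over a cyclic subgroup and their finite index subgroups, among them the surface groups. She went on to treat more general cyclic amalgams of free groups \cite{Mo2} and certain amalgams of amenable groups \cite{Mo3}, and Fima \cite{Fi} dealt with splittings over finite subgroups. The strongest results we know of are those of Azuelos and Gaboriau \cite{AG}. They cover virtually compact special groups, including one-relator groups with torsion, and finite graphs of free groups with cyclic edge groups and a non-cyclic vertex group. They also cover many groups acting on trees under a weak acylindricity hypothesis.

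We say that a group has \emph{positive deficiency} if it has a finite presentation with more generators than relators. Our main result needs no other hypothesis (see Theorem \ref{main}):

\bigskip
\noindent\textbf{Theorem.} Every group of positive deficiency belongs to $\A$, and so do its finite index subgroups.
\bigskip

This fails for groups with as many relators as generators (Example \ref{sharp}). The doubles of \cite{Mo1} have four generators and one relator. More generally, the theorem applies to $\F_m\ast_C\F_n$ whenever $C$ has rank less than $m+n$, whatever the two embeddings of $C$. It also applies to every infinite one-relator group.

The proof does not use genericity. An observation of Monod and Popa \cite{MP} shows that an HNN-extension is in $\A$ as soon as its base contains no non-trivial normal subgroup. The real work is to understand such a normal subgroup when it exists. In deficiency one the base is not known to be of type $FP_2$, even for an ascending extension (see \cite{Bu}). We avoid this problem by comparing two Novikov rings.

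One would like to remove the bound on the rank of $C$. This cannot be done, and the bound is optimal up to an additive constant (see Theorem \ref{fixed}):

\bigskip
\noindent\textbf{Theorem.} There is an integer $c$ such that, for all $m,n\geq 2$, some amalgam $\F_m\ast_C\F_n$ with $C$ of rank $m+n+c$ has the fixed point property.
\bigskip

We have not determined whether the least such $c$ is $0$. Finally, it was left open in \cite{Mo1} whether $\A$ is closed under taking finite index subgroups. The answer is negative (see Theorem \ref{index}):

\bigskip
\noindent\textbf{Theorem.} Some finitely generated group in $\A$ has a subgroup of index two which is not in $\A$.

\section{Co-amenable subgroups}

A subgroup $K\leq G$ is \emph{co-amenable} if $G/K$ is an amenable $G$-set. Its \emph{core} is the intersection of its conjugates. Thus a countably infinite group is in $\A$ if and only if it has a co-amenable subgroup with trivial core. If a co-amenable subgroup of a countable group $G$ is in $\A$, then so is $G$ \cite[1.7]{GM}.

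The next lemma is the argument of Monod and Popa \cite{MP}.

\begin{lem}\label{MP}
Let $K\leq G$, and let $N\triangleleft G$ with $G/N$ amenable. If every finite subset of $N$ lies in a conjugate of $K$, then $K$ is co-amenable in $G$.
\end{lem}

\begin{proof}
Every finite subset of $N$ fixes a point of $G/K$. A weak$^*$ cluster point of the corresponding Dirac masses is an $N$-invariant mean. The amenable group $G/N$ acts on the non-empty compact convex set of $N$-invariant means, and so fixes one of them.
\end{proof}

For ascending extensions, the following goes back to \cite{MP}; see also \cite{AD}.

\begin{prop}\label{HNN}
Let $G=\langle B,t\mid tct^{-1}=\theta(c),\ c\in C\rangle$ be a countable HNN-extension. If $B$ has trivial core in $G$, then $G\in\A$.
\end{prop}

\begin{proof}
Put $B_j=t^jBt^{-j}$, and let $N$ be generated by all the $B_j$, so that $G/N\simeq\Z$. Let $N_-=\langle B_j: j\leq 0\rangle$ and $N_+=\langle B_j:j\geq 1\rangle$. Both are co-amenable in $G$ by Lemma \ref{MP}, and $N=N_-\ast_{\theta(C)}N_+$.

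If $\theta(C)=B$, then $B_j\leq B_{j+1}$ for all $j$. So $N_-=B$, which has trivial core. Otherwise choose $b\in B\setminus\theta(C)$. For $g\in N_+\setminus\theta(C)$, the word $bgb^{-1}$ is reduced of length three, so it is not in $N_+$. Hence the core of $N_+$ lies in $\theta(C)\leq B$, and is trivial.
\end{proof}

Taking $C=1$, one recovers the fact that non-trivial countable free groups are in $\A$. Therefore a countably infinite group with a co-amenable free subgroup is in $\A$.

\section{Construction of the action}\label{construction}

Let $G$ have positive deficiency. After adding trivial relators if necessary, we have a presentation with $d+1$ generators and $d$ relators. Let $Y$ be its $2$-complex, and let $C_*$ be the cellular chain complex of the universal cover $\widetilde Y$, a complex of free left $\Z G$-modules. The abelianization of $G$ is infinite, so there is an epimorphism $\phi:G\to\Z$. Let $N=\ker\phi$ and choose $t$ with $\phi(t)=1$.

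Let $\U$ be the algebra of operators affiliated with the von Neumann algebra of $N$. Conjugation by $t$ extends to an automorphism of $\U$. We can therefore form the rings of twisted Laurent series $\sum_{j\geq j_0}a_jt^j$,
$$
\Lambda=\C N((t))\ \subset\ \Lambda'=\U((t)).
$$
Both contain $\C G$. The first is the Novikov ring of $\phi$.

In Propositions \ref{asph}, \ref{acyclic} and \ref{quotient} and in Corollary \ref{dichotomy}, we assume that
\begin{quote}
$(*)$\quad $M$ is a non-trivial normal subgroup of $G$, contained in a finitely generated subgroup $B$ of $N$.
\end{quote}

\begin{prop}\label{asph}
The group $M$ is infinite and $Y$ is aspherical. In particular, $G$ is torsion-free, of cohomological dimension at most $2$.
\end{prop}

\begin{prop}\label{acyclic}
We have $H^2(G;\Lambda')=0$.
\end{prop}

\begin{prop}\label{quotient}
If $M$ is not cyclic, then $H^1(G;\Lambda'/\Lambda)=0$.
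\end{prop}

We first draw the consequences. The passage from Novikov cohomology to the cohomological dimension of $N$ in the next proof is due to Fisher \cite{Fis}; see \cite{FL} for related work on HNN-extensions.

\begin{cor}\label{dichotomy}
Either $M$ is infinite cyclic or $N$ is free.
\end{cor}

\begin{proof}
Suppose that $M$ is not cyclic. The exact sequence
$$
H^1(G;\Lambda'/\Lambda)\to H^2(G;\Lambda)\to H^2(G;\Lambda')
$$
gives $H^2(G;\Lambda)=0$. Since $Y$ is a finite aspherical $2$-complex, the functor $H^2(G;-)$ is right exact and commutes with direct sums. So it vanishes on every left $\Lambda$-module. Replacing $(\phi,t)$ by $(-\phi,t^{-1})$, we get the same conclusion for $\C N((t^{-1}))$.

Let $V$ be a $\C N$-module. The coinduced $G$-module is $\prod_{j\in\Z}t^j\otimes V$. It is the sum of two submodules, in which the index $j$ is bounded below and bounded above respectively. These are modules over $\C N((t))$ and $\C N((t^{-1}))$. By right exactness and Shapiro's lemma, $H^2(N;V)=0$. Thus $N$ is a torsion-free group of cohomological dimension at most $1$ over $\C$. Such a group is free by Dunwoody's theorem \cite{Du}.
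\end{proof}

\begin{thm}\label{main}
If $G$ has positive deficiency, then every finite index subgroup of $G$ is in $\A$.
\end{thm}

\begin{proof}
A subgroup of index $k$ has a presentation with $kd+1$ generators and $kd$ relators, so it suffices to treat $G$ itself. As $G$ is finitely presented, it is an HNN-extension of a finitely generated subgroup $B\leq N$, by a theorem of Bieri and Strebel \cite{BS}. Let $M$ be the core of $B$. If $M=1$, we apply Proposition \ref{HNN}.

Otherwise $(*)$ holds. If $N$ is free, it is a co-amenable free subgroup. If $M$ is infinite cyclic, its centralizer $G_0$ has index at most two in $G$ and has non-trivial centre. A group of cohomological dimension at most $2$ with non-trivial centre has free commutator subgroup \cite[Theorem 8.8]{Bi}. So $[G_0,G_0]$ is a co-amenable free subgroup. In both cases $G\in\A$.
\end{proof}

\subsection{Proof of Proposition \ref{asph}}

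We use finite cyclic covers, as in L\"uck's vanishing theorem for mapping tori; see \cite{Lu} for this and for von Neumann dimension. Let $B$ be generated by $b$ elements, and put $G_k=\phi^{-1}(k\Z)$.

Inside the square-summable chains on $\widetilde Y$, let $\mathcal{C}_*$ be the orthogonal complement of the $M$-invariant chains. Since $M$ is normal, this is a complex of Hilbert $G$-modules. Let $Z$ be its space of $2$-cycles. Regard $\mathcal{C}_*$ as a complex of Hilbert $G_k$-modules. Its Euler characteristic is zero because $\chi(Y)=0$, and its reduced homology in degree $0$ is zero because $G$ is infinite. Hence
$$
k\dim_GZ=\dim_{G_k}Z=\dim_{G_k}\overline H^1(G_k;\mathcal{H}_k),
$$
where $\mathcal{H}_k$ is the orthogonal complement of the $M$-invariant vectors in $\ell^2G_k$.

If a cocycle $u:G_k\to\mathcal{H}_k$ vanishes on $M$, then for $g\in G_k$ and $m\in M$,
\begin{equation}\label{restrict}
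m\,u(g)=u(mg)=u(g\cdot g^{-1}mg)=u(g).
\end{equation}
So $u=0$. A cocycle is therefore determined by its values on the generators of $B$, and $k\dim_GZ\leq b$ for every $k$. Thus $Z=0$.

Let $\pi=H_2(\widetilde Y;\Z)$. For $z\in\pi$ and $m\in M$, the cycle $mz-z$ is orthogonal to the $M$-invariant chains, so it lies in $Z$. Thus $M$ acts trivially on $\pi$.

Suppose that $M$ has a subgroup $P$ of prime order. Dimension shifting in
$$
0\to\pi\to C_2\to C_1\to C_0\to\Z\to0
$$
gives $H_5(P;\Z)\simeq H_2(P;\pi)$. The left side is non-zero. The right side is zero, because $\pi$ is a torsion-free trivial $P$-module. This contradiction shows that $M$ is infinite. A finitely supported chain fixed by $M$ is then zero. So $\pi=0$, and $\widetilde Y$ is contractible. \qed

\subsection{Proof of Proposition \ref{acyclic}}

We need two facts about $\U$, for which we refer to \cite[Chapter 8]{Lu}.
\begin{enumerate}
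\item[$\cdot$] If $g\in N$ has infinite order, then $g-1$ is invertible in $\U$.
\item[$\cdot$] There is a dimension function on $\U$-modules with $\dim\U=1$. It is additive on short exact sequences, positive on non-zero submodules of $\U^n$, and unchanged by twisting with conjugation by $t$.
\end{enumerate}
The following lemma and its use below are modelled on Kochloukova's work on Novikov rings \cite{Ko}.

\begin{lem}\label{finite}
Every surjective endomorphism of the left $\Lambda'$-module $(\Lambda')^n$ is injective.
\end{lem}

\begin{proof}
Let $O=\U[[t]]$, and write the endomorphism as $x\mapsto xJ$. After multiplying $J$ on the right by a power of $t$, we may assume that it has entries in $O$. By surjectivity, $J'J=t^sI$ for some $s\geq0$ and some matrix $J'$ over $O$.

Suppose that $xJ=0$ with $x\neq0$. We may assume that $x=x_0+x_1t+\cdots$ with $x_0\neq0$. Right multiplication by $J$ is an endomorphism of the left $\U$-module $V_k=(O/t^kO)^n$, which has dimension $kn$. Its image contains $V_kt^s$. So its cokernel, and hence its kernel, has dimension at most $sn$.

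The kernel contains $t^ix$ for $0\leq i<k$. When we filter it by powers of $t$, the $i$-th quotient therefore contains $\U t^ix_0=t^i\U x_0$. Thus $k\dim(\U x_0)\leq sn$ for all $k$, which is absurd.
\end{proof}

Let $R=\U[t,t^{-1}]\subset\Lambda'$. The homology of $R\otimes_{\Z G}C_*=\U\otimes_{\Z N}C_*$ is $H_*(N;\U)$. By Proposition \ref{asph}, $M$ has an element of infinite order, so
$$
H_0(M;\U)=H_0(B;\U)=H_0(N;\U)=0.
$$
In particular $\partial_1:R^{d+1}\to R$ is onto. Write $R^{d+1}\simeq Q\oplus R$ with $Q=\ker\partial_1$. The cokernel of $\partial_2:R^d\to Q$ is the left $R$-module $W=H_1(N;\U)$.

We claim that $W$ is finitely generated over $\U$. Since $H_0(M;\U)=0$, the five-term exact sequence shows that $H_1(M;\U)\to W$ is onto. This map factors through $H_1(B;\U)$. The latter module is a quotient of the kernel of a surjection $\U^b\to\U$, so it is finitely generated. The claim follows.

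Let $w$ be a column of generators of $W$ over $\U$. Then $t^{-1}w=Tw$ for some square matrix $T$ over $\U$, that is, $(I-tT)w=0$. The matrix $I-tT$ has the inverse $\sum_{j\geq0}(tT)^j$ over $\Lambda'$. Hence $\Lambda'\otimes_RW=0$, and $\partial_2:(\Lambda')^d\to\Lambda'\otimes_RQ$ is onto. Adding the identity of $\Lambda'$ gives a surjective endomorphism of $(\Lambda')^{d+1}$, so $\partial_2$ is injective by Lemma \ref{finite}.

Thus $\Lambda'\otimes_{\Z G}C_*$ is a finite exact complex of free modules, and is contractible. Applying $\mathrm{Hom}_{\Lambda'}(-,\Lambda')$ gives $H^2(G;\Lambda')=0$. \qed

\subsection{Proof of Proposition \ref{quotient}}

Recall that $M$ is torsion-free and is assumed not to be cyclic.

\begin{lem}\label{noinv}
The left module $\U/\C N$ has no non-zero $M$-invariant element.
\end{lem}

\begin{proof}
Let $\xi\in\U$ be such that $u(g)=(g-1)\xi$ lies in $\C N$ for all $g\in M$. We must show that $\xi\in\C N$. Since $g-1$ is invertible for $g\neq1$, it is enough to find one $g\neq1$ with $u(g)\in(g-1)\C N$. We distinguish three cases.

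First, suppose that $M$ is not amenable. Then some finite set $\Sigma\subset M$ generates a non-amenable group. By Kesten's criterion, $\Delta=\sum_{s\in\Sigma}(s-1)^*(s-1)$ is invertible in the von Neumann algebra of $N$. As $\Delta\xi\in\C N$, the element $\xi$ belongs to this algebra, and so defines a vector in $\ell^2N$. Fix $g\neq1$ in $M$. Because $(g-1)\xi$ has finite support, $\xi$ is constant on all but finitely many cosets $\langle g\rangle h$, and is eventually constant in both directions on the others. Being square-summable, $\xi$ has finite support.

Second, suppose that $M$ is amenable and has a finitely generated non-cyclic subgroup $M_0$. Then $M_0$ is torsion-free and is not a non-trivial free product. By Stallings' theorem \cite{St} it has one end, that is, $H^1(M_0;\C M_0)=0$. Since $M_0$ is finitely generated, also $H^1(M_0;\C N)=0$. So $u|_{M_0}$ is a coboundary with values in $\C N$, as required.

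Third, suppose that $M$ is locally cyclic, and fix $g\neq1$ in $M$. For $h\in M$ we have $(h-1)u(g)=(g-1)u(h)$. Thus the image of $u(g)$ in
$$
\C N/(g-1)\C N=\C[\langle g\rangle\backslash N]
$$
is invariant under $M/\langle g\rangle$. This group is infinite, since $M$ is not cyclic, and it acts freely on $\langle g\rangle\backslash N$. So the image is zero.
\end{proof}

The elements of $\Lambda'/\Lambda$ are the sequences $(a_j)_{j\in\Z}$ with $a_j\in A_j=(\U/\C N)t^j$ and $a_j=0$ for $j\ll0$. The group $N$ preserves each $A_j$, and $tA_j=A_{j+1}$.

Let $u:G\to\Lambda'/\Lambda$ be a cocycle, with components $u_j$. Since $B$ is finitely generated, there is $j_0$ such that $u_j$ vanishes on $B$, and hence on $M$, for all $j\leq j_0$. Put $a_j=0$ for these $j$. For $g\in M$ and $g'=tgt^{-1}$, the cocycle identity gives
$$
u_{j+1}(g')=t\,u_j(g)+(1-g')u_{j+1}(t).
$$
So if $u_j(g)=(g-1)a_j$ for all $g\in M$, the same holds at index $j+1$ with $a_{j+1}=ta_j-u_{j+1}(t)$. By induction, we obtain $a=(a_j)\in\Lambda'/\Lambda$ such that the cocycle $g\mapsto u(g)-(g-1)a$ vanishes on $M$. By the computation (\ref{restrict}), its values are $M$-invariant. By Lemma \ref{noinv} they are zero, so $u$ is a coboundary. \qed

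\section{Construction of an amalgam with the fixed point property}

Two known results are used in this section. The first is that $\Aut(\F_k)$ has property (T) for $k\geq5$ \cite{KNO,KKN}.

The second is due to Burger and Mozes \cite[Section 6]{BM2}. There is a simple group $S$ acting freely and cocompactly on a product of regular trees $T\times T'$, preserving the factors, such that the closure $\overline S$ of its image in $\Aut(T)$ is $2$-transitive on $\partial T$. We recall from \cite[Lemma 3.1.1]{BM1} that a closed subgroup of $\Aut(T)$ is $2$-transitive on $\partial T$ if and only if it is non-compact and transitive on $\partial T$. In that case its vertex stabilizers are transitive on $\partial T$, so it is transitive on the edges of $T$. In particular,
$$
S=S_1\ast_DS_2,
$$
where $S_1$, $S_2$ are vertex stabilizers and $D$ is an edge stabilizer. These three groups act freely and cocompactly on $T'$, so they are non-trivial free groups of finite rank.

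\begin{prop}\label{orbits}
Let $L$ be a free subgroup of a countable group $G$, of finite rank at least $5$. Suppose that every automorphism of $L$ is induced by conjugation in $G$. Let $L_0$ be a proper free factor of $L$. Then every amenable $G$-set has an invariant mean for which the union of the finite $L_0$-orbits has mass one.
\end{prop}

\begin{prop}\label{simple}
Let $\mu$ be an invariant mean on an $S$-set $X$. If the union of the finite $D$-orbits has mass one, then $\mu(X^S)=1$.
\end{prop}

Let $F$ and $F'$ be free groups of rank two. A \emph{gluing} is an isomorphism $\theta$ from a finitely generated subgroup of infinite index in $F$ to one in $F'$. We write $G_\theta$ for the corresponding amalgam of $F$ and $F'$. If $\theta'$ extends $\theta$, then $G_{\theta'}$ is a quotient of $G_\theta$.

\begin{prop}\label{glue}
For any gluings $\theta$ and $\psi$, there is a gluing $\theta'$ extending $\theta$ such that $\psi$ is induced by conjugation in $G_{\theta'}$.
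\end{prop}

\begin{thm}\label{fixed}
There is a gluing $\theta$ such that $G_\theta=\F_2\ast_C\F_2$ has the fixed point property. For all $m,n\geq2$, the same group is an amalgam of $\F_m$ and $\F_n$ over a subgroup of rank $m+n+\mathrm{rank}(C)-4$.
\end{thm}

\begin{proof}
Embed $S_1$ in $F$ and $S_2$ in $F'$ as subgroups of infinite index, and start from the gluing that identifies the two copies of $D$. For every extension $\theta$ of it, we have a homomorphism $S\to G_\theta$. By Lemma \ref{stallings} below, $D$ is a proper free factor of a finitely generated subgroup $L\leq F$ of infinite index and of rank at least $5$.

Fix a gluing $\iota$ with domain $L$. Apply Proposition \ref{glue} successively to $\iota$ and to the gluings $\iota\circ\alpha$, where $\alpha$ runs through a finite generating set of $\Aut(L)$. Then every automorphism of $L$ is induced by conjugation. Apply it four more times, to make each basis element of $F$ and of $F'$ conjugate to an element of $D$. Let $G=G_\theta$ be the resulting group.

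Let $X$ be an amenable $G$-set. By Propositions \ref{orbits} and \ref{simple}, it has a $G$-invariant mean with $\mu(X^S)=1$. Each of the four generators of $G$ then fixes a set of mass one, so they have a common fixed point.

For the last assertion, add $m-2$ basis elements to $F$ and $n-2$ to $F'$. Identify each new basis element with an element of the original opposite factor. By Lemma \ref{stallings}, these elements can be chosen to extend a basis of $C$ to a free family. This does not change $G$, and the rank of $C$ grows by $m+n-4$.
\end{proof}

\subsection{Proof of Proposition \ref{orbits}}

Compare the treatment of $\Aut(\F_k)\ltimes\F_k$ in \cite{KNO}. Let $X$ be an amenable $G$-set. Choose finitely supported probability measures $f_n$ on $X$ with $\|gf_n-f_n\|_1\to0$ for all $g\in G$. Their weak$^*$ cluster points are invariant means. So it suffices to show that the $f_n$-mass of the infinite $L_0$-orbits tends to $0$.

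To a probability measure $f$ on $X$ we attach a probability measure on the pairs $(x,y)$ with $y\in Lx$, namely
$$
\hat f(x,y)=\frac{f(x)f(y)}{f(Lx)},
$$
with the convention $0/0=0$. Its second marginal is $f$. The triangle inequality on each $L$-orbit gives $\|\hat f-\hat f'\|_1\leq3\|f-f'\|_1$. Hence the $\hat f_n$ are asymptotically invariant under the diagonal action of the normalizer of $L$. They are also asymptotically invariant under the action of $L$ on the second coordinate.

Let $\Omega$ be the set of all left cosets of all subgroups of $L$. The group $\Aut(L)$ acts on $\Omega$, and $L$ acts on it by left translations $\lambda(g)$. Put
$$
\omega(x,y)=\{g\in L: gx=y\}\in\Omega.
$$
Then $\omega(x,gy)=g\,\omega(x,y)$ for $g\in L$, and $\omega(px,py)=p\,\omega(x,y)p^{-1}$ for $p$ normalizing $L$. Also, the stabilizer of $\omega(x,y)$ under $\lambda$ equals the stabilizer of $y$ in $L$.

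The unit vectors $\xi_n=(\omega_*\hat f_n)^{1/2}\in\ell^2\Omega$ are thus asymptotically invariant under both $\Aut(L)$ and $\lambda(L)$. By property (T), there are $\Aut(L)$-invariant vectors $\eta_n$ with $\|\eta_n-\xi_n\|\to0$. Let $a$ be a basis element of a free complement of $L_0$, and put $\varepsilon_n=\|\lambda(a)\eta_n-\eta_n\|$, which tends to $0$.

For every $g\in L_0$, some automorphism of $L$ sends $a$ to $ga$. Therefore $\|\lambda(ga)\eta_n-\eta_n\|=\varepsilon_n$, and
$$
\|\lambda(g)\eta_n-\eta_n\|\leq2\varepsilon_n\qquad\text{for all }g\in L_0.
$$
The vector of least norm in the closed convex hull of $\lambda(L_0)\eta_n$ is $\lambda(L_0)$-invariant, and it lies within $2\varepsilon_n$ of $\eta_n$. It is supported on finite $\lambda(L_0)$-orbits. So the $\omega_*\hat f_n$-mass of the infinite $\lambda(L_0)$-orbits tends to $0$. This is exactly the $f_n$-mass of the infinite $L_0$-orbits in $X$. \qed

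\subsection{Proof of Proposition \ref{simple}}

\noindent$\cdot$ \textbf{Claim.} If $K\leq S$ and $K\cap D$ has finite index in $D$, then either $K=S$ or $K$ fixes a vertex of $T$.

\smallskip
Indeed, the closure $\overline K$ contains a closed finite index subgroup of a vertex stabilizer of $\overline S$. Hence its orbits on $\partial T$ are open, and $K$ fixes no end. If $K$ fixes no vertex either, it contains a hyperbolic element $g$. Powers of $g$ move every end other than the repelling one into the open orbit of the attracting end. The orbit of the repelling end contains other ends, since it is open. So $\overline K$ is non-compact and transitive on $\partial T$.

It follows that $\overline K$, and hence $K$, is transitive on edges. Then $S=KD$, so $K$ has finite index in the infinite simple group $S$. Thus $K=S$, which proves the claim.

\smallskip
Let $X'$ be the set of points which have a finite $D$-orbit and are not fixed by $S$. It is $S$-invariant, because $T$ is locally finite and so $D$ is commensurable with its conjugates. By the claim, there is an $S$-map from $X'$ to the vertex set of $T$. That set has no invariant mean, since $S$ contains a non-abelian free group acting freely on $T$. Therefore $\mu(X')=0$. \qed

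\subsection{Proof of Proposition \ref{glue}}

We use the following standard fact.

\begin{lem}\label{stallings}
Let $P,Q\leq\F_2$ be finitely generated subgroups of infinite index. There is $s\in\F_2$ such that $P$ and $sQs^{-1}$ generate their free product, and this subgroup has infinite index.
\end{lem}

\begin{proof}
The Stallings graphs of $P$ and $Q$ each have a vertex at which some label is missing. Join these vertices by an arc of length three, labelled by a reduced word that uses the missing labels at its two ends. The resulting graph is finite and folded, and it is not a covering of the rose. Its fundamental group has the required form.
\end{proof}

Let $\theta:P\to P'$ and $\psi:Q\to Q'$ be gluings. Choose $s\in F$ for the pair $P,Q$ and $s'\in F'$ for the pair $P',Q'$, as in the lemma. Extend $\theta$ to $P\ast sQs^{-1}$ by sending $sqs^{-1}$ to $s'\psi(q)s'^{-1}$. In the new amalgam, $\psi$ is conjugation by $s'^{-1}s$. \qed

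\section{Construction of a subgroup of index two outside $\A$}

Let $E$ be a non-trivial finitely generated group with the fixed point property, for instance the group of Theorem \ref{fixed}. Every invariant mean on an $E$-set $X$ gives mass one to $X^E$, since otherwise $X\setminus X^E$ would be amenable.

Let $V=\Z[\frac12][E]$ and $W=V\oplus V$, with $E$ acting by left multiplication. The infinite dihedral group $\langle t,\sigma\rangle$ acts on $W$, commuting with $E$, by
$$
t(v,w)=(2v,w/2),\qquad\sigma(v,w)=(w,v).
$$
Put
$$
G=W\rtimes(E\times\langle t,\sigma\rangle),\qquad H=W\rtimes(E\times\langle t\rangle).
$$
The group $G$ is generated by $E$, $t$, $\sigma$ and $(1,0)$, and $H$ has index two in it.

\begin{thm}\label{index}
The group $G$ is in $\A$, and $H$ is not.
\end{thm}

\begin{proof}
Let $K=(\Z E\oplus V)\rtimes E$. The conjugates $t^{-n}Kt^n$ form an increasing sequence with union $W\rtimes E$. So $K$ is co-amenable in $G$ by Lemma \ref{MP}. The conjugates of $K$ by the elements of $\langle t,\sigma\rangle$ have intersection $E$. The core of $K$ thus lies in $E$ and meets $W$ trivially, so it centralizes $W$. Since $E$ acts faithfully on $W$, the core is trivial. Hence $G\in\A$.

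Now let $K'$ be any co-amenable subgroup of $H$, and let $I\subset\Z E$ be the augmentation ideal. Fix $n\geq0$, and let $w_1=(2^{-n},0)$ and $w_2=(0,2^{-n})$. Each of the three groups $E$, $w_1Ew_1^{-1}$ and $w_2Ew_2^{-1}$ fixes a subset of mass one in $H/K'$, so they have a common fixed point. Its stabilizer contains the commutators $(1-g)w_i$ for all $g\in E$. Hence it contains $2^{-n}I\oplus2^{-n}I$.

This stabilizer is conjugate to $K'$ in $H$, so
$$
K'\supset2^{j-n}I\oplus2^{-j-n}I\qquad\text{for some }j\in\Z.
$$
According to the sign of $j$, the group $K'$ contains $2^{-n}I\oplus0$ or $0\oplus2^{-n}I$. One of the two alternatives occurs for infinitely many $n$. Therefore $K'$ contains $I[\frac12]\oplus0$ or $0\oplus I[\frac12]$. Both are non-trivial normal subgroups of $H$, so $K'$ has non-trivial core. Hence $H\notin\A$.
\end{proof}

\section{Applications}

\begin{cor}
The following groups, and all their finite index subgroups, are in $\A$:
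\begin{enumerate}
\item[(1)] the amalgams $\F_m\ast_C\F_n$ with $\mathrm{rank}(C)<m+n$, in particular every $\F_2\ast_C\F_2$ with $C$ of rank at most three;
\item[(2)] the fundamental groups of finite connected graphs of finitely generated free groups with Euler characteristic $\chi\leq0$;
\item[(3)] the infinite finitely generated one-relator groups.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) and (2), the number of generators minus the number of relators in the standard presentation is $m+n-\mathrm{rank}(C)$ and $1-\chi$ respectively. A group in (3) is either $\Z$ or has at least two generators. So Theorem \ref{main} applies in each case.
\end{proof}

Proposition \ref{asph} also answers a question asked by Hillman in \cite{Hi}.

\begin{cor}
A group of positive deficiency has no non-trivial finite normal subgroup.
\end{cor}

\begin{proof}
Such a subgroup $M$ would lie in $\ker\phi$. Then $(*)$ would hold with $B=M$, and $M$ would be infinite by Proposition \ref{asph}.
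\end{proof}

\begin{ex}\label{sharp}\textbf{A balanced presentation.}
The group
$$
\langle x_i,\ i\in\Z/7\Z\ \mid\ x_ix_{i+1}x_{i+3}=1,\ i\in\Z/7\Z\rangle
$$
has seven generators and seven relators. It acts simply transitively on the vertices of a building of type $\widetilde A_2$ \cite{CMSZ}, so it is infinite, and it has property (T) \cite{CMS}. Every amenable action of a Kazhdan group has a finite orbit \cite[Lemma 4.2]{GM}, so this group is not in $\A$. Thus Theorem \ref{main} does not extend to infinite groups of deficiency zero.
\end{ex}

\end{document}
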